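\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\mathcal D}
\newcommand{\Gen}{\mathcal G}
\newcommand{\Schwartz}{\mathscr S}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem*{df}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Weak homogeneity in $\Gen(\R^d)$ for arbitrary linear dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weakly homogeneous elements of the special Colombeau algebra on $\R^d$ are classified, modulo equality in the sense of generalized distributions, in every dimension and for every complex degree. More generally, for an arbitrary real matrix $A$, we decide exactly when every generalized function that is weakly homogeneous under the group $e^{tA}$ is given by a net of homogeneous distributions. The criterion involves the Jordan form of $A$ and a Diophantine condition.
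\end{abstract}

\section{Introduction}
Hanel, Mayerhofer, Pilipovi\'c and Vernaeve \cite{homog} showed that the equation $f(\lambda x)=\lambda^\alpha f(x)$ has only polynomial solutions in the special Colombeau algebra $\Gen(\R^d)$. To recover the homogeneous distributions, they also studied \emph{weakly homogeneous} generalized functions, for which the equation is required only after integration against test functions.

Vernaeve \cite[Thms.~5.8, 6.4]{V} classified these, for real $\alpha$, on $\R$ and on $\R^d\setminus\{0\}$. The origin is the source of difficulty: a generalized function that vanishes weakly outside $0$ need not be a combination of derivatives of $\delta$ \cite[Ex.~5.5]{V}. The case of $\R^d$, $d\ge2$, is not covered in \cite{V}, and we know of no later treatment. We settle it here, together with the corresponding problem for every one-parameter group of linear maps.

Our results are as follows. For $d\ge1$ and $\alpha\in\C$, an element $f\in\Gen(\R^d)$ is weakly homogeneous of degree $\alpha$ iff it acts on test functions by
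\[
\int f\phi=\int_{S^{d-1}}g(\omega)\,\langle t_+^{\alpha+d-1},\phi(t\omega)\rangle\,d\omega+\sum_{|\beta|=-\alpha-d}c_\beta\,\partial^\beta\phi(0),
\]
where the $c_\beta$ are generalized constants and $g\in\Gen(S^{d-1})$ is orthogonal to the monomials of degree $-\alpha-d$, if there are any (Theorem \ref{thm_iso}).

The essential point is that $f$ is weakly equal to a net of \emph{exactly} homogeneous distributions. This statement still makes sense when the usual dilations are replaced by $e^{tA}$, for any real $d\times d$ matrix $A$, and we call $(A,\alpha)$ \emph{stable} if it is true. In this language, \cite[Thm.~5.8]{V} asserts stability for $d=1$, $A=1$, $\alpha\in\R$. Let $N$ be the nilpotent part of $A$ on the sum of the generalized eigenspaces with eigenvalues in $i\R$. We prove (Theorem \ref{thm_main}) that $(A,\alpha)$ is stable precisely in the following cases:
\begin{itemize}
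\item[(a)] $A$ has eigenvalues on both sides of $i\R$, and $N^2=0$;
\item[(b)] $A$ has eigenvalues on exactly one side of $i\R$, and $N=0$;
\item[(c)] all eigenvalues lie in $i\R$, $N^2=0$, and either $\rank N\ge2$ or $(A,\alpha)$ is Diophantine.
\end{itemize}
For instance, let $\alpha=0$ and $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $\Lambda$ generate two plane rotations whose frequency ratio is a Liouville number. Then $J$, $J\oplus(1)\oplus(-1)$ and $\Lambda\oplus J\oplus J$ are stable, whereas $J\oplus(1)$, $\Lambda$ and $\Lambda\oplus J$ are not.

On the distributional side, homogeneity under $e^{tA}$ is the subject of \cite{Grudzinski}. The solvability of $Ax\cdot\nabla u-\alpha u=g$ in $\Schwartz'$ was studied by Felix \cite{Felix85,Felix86} for matrices with real spectrum; see also \cite{Vogt}. Stability asks for something different: one net of corrections has to be small to all orders in $\eps$, on all compact sets at once. We obtain it from local left inverses and an a priori estimate, by a Mittag-Leffler procedure of the kind familiar from \cite{Malgrange}. The use of Baire's theorem follows \cite{PSV,V}, and one-sided kernels with vanishing moments are borrowed from the extension operators of Seeley and Stein \cite{Seeley,Stein}. The obstruction $N^2\ne0$ is a failure of the convexity condition in \cite[\S6.4]{DH}, and the role of Liouville numbers for pure rotations is classical \cite{GW}.

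\section{Preliminaries}
We refer to \cite{GKOS} for Colombeau algebras and the ring $\widetilde\C$ of generalized constants. Write $\test=\test(\R^d)$. A net of numbers, indexed by $\eps\in(0,1]$, is \emph{moderate} if it is $O(\eps^{-m})$ for some $m$, and \emph{negligible} if it is $O(\eps^m)$ for all $m$, as $\eps\to0$. A net $T=(T_\eps)_\eps$ in $\test'$ is moderate (negligible) if $(T_\eps(\phi))_\eps$ is so for each $\phi\in\test$. We write $T\sim S$ if $T-S$ is negligible. An element of $\Gen(\R^d)$ is viewed as a moderate net in $\test'$ through any representative. Then $\sim$ is equality in the sense of generalized distributions, or \emph{weak equality}.

Let $B_r=\{|x|<r\}$ and $Y_r=\{|x|\ge r\}$, for a norm specified below, and let
\begin{gather*}
\norm\phi_{k,Y}=\sup_{x\in Y,\,|\beta|\le k}|\partial^\beta\phi(x)|,\qquad \norm\phi_k=\norm\phi_{k,\R^d},\\
\norm{u}^*_{k,r}=\sup\{|u(\phi)|:\phi\in\test(B_r),\ \norm\phi_k\le1\}\quad(u\in\test').
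\end{gather*}
A net $(\psi_\eps)_\eps$ in $\test$ with supports in a fixed ball is \emph{moderate} if for each $k$ there is $m$ with $\norm{\psi_\eps}_k=O(\eps^{-m})$. It is \emph{regular} if $m$ can be chosen independently of $k$.

Fix a real $d\times d$ matrix $A$ and $\alpha\in\C$. Put
\[
\mu=\alpha+\tr A,\qquad U_t\phi=e^{\mu t}\phi\circ e^{tA},\qquad L=Ax\cdot\nabla+\mu.
\]
Then $\frac d{dt}U_t=LU_t=U_tL$, so that
\begin{equation}\label{eq_cob}
U_t\phi-\phi=L\int_0^tU_\tau\phi\,d\tau\in L\test,\qquad\phi\in\test.
\end{equation}
A distribution $u$ is \emph{$(A,\alpha)$-homogeneous} if $u(e^{tA}x)=e^{\alpha t}u(x)$ for all $t\in\R$. Equivalently, $u\circ U_t=u$ for all $t$, or $u\circ L=0$.

\begin{df}
A moderate net $T$ in $\test'$ is \emph{weakly $(A,\alpha)$-homogeneous} if $T\circ U_t\sim T$ for each $t\in\R$. The pair $(A,\alpha)$ is \emph{stable} if for each weakly $(A,\alpha)$-homogeneous $f\in\Gen(\R^d)$ there is a net $H$ of $(A,\alpha)$-homogeneous distributions with $f\sim H$.
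\end{df}
For $A=I$, this is the weak homogeneity of degree $\alpha$ of \cite{homog,V}. We usually omit the prefix $(A,\alpha)$. These notions are unaffected by linear changes of coordinates and by replacing $(A,\alpha)$ with $(-A,-\alpha)$.

\begin{df}
Suppose that the eigenvalues $\lambda_1,\dots,\lambda_d$ of $A$ lie in $i\R$. We call $(A,\alpha)$ \emph{Diophantine} if there is $M\in\N$ such that, for each $a\in\Z^d$, the number $\alpha+\sum_j a_j\lambda_j$ is either $0$ or of modulus at least $(2+|a|)^{-M}$.
\end{df}
This condition is automatic if $\re\alpha\neq0$.

Decompose $\R^d=E_-\oplus E_0\oplus E_+$ and $x=x_-+x_0+x_+$ according to the sign of the real part of the eigenvalues. Choose Euclidean norms on $E_\pm$ and $c>0$ such that
\[
|e^{tA}x_-|\le e^{-ct}|x_-|,\qquad |e^{tA}x_+|\ge e^{ct}|x_+|\qquad(t\ge0).
\]
Directional derivatives satisfy $\partial_vU_t=U_t\partial_{e^{tA}v}$. Hence, for $v\in E_-$ and $t\ge0$,
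\begin{equation}\label{eq_decay}
\norm{\partial_v^jU_t\psi}_{k,\{x\}}\le C_{j,k,v}\,e^{(|\mu|+k\norm A-cj)t}\,\norm\psi_{k+j,\{e^{tA}x\}}.
\end{equation}

Let $N$ be the nilpotent part of $A|_{E_0}$ and $n=\rank N$. If $N^2=0$, the real Jordan form gives coordinates $x_0=(q,p,z)$, with $q,p\in\R^n$, in which
\[
e^{tA}x_0=O(t\omega)(q+tp,p,z).
\]
Here $\pm i\omega_1,\dots,\pm i\omega_\nu$ are the eigenvalues of the non-nilpotent real Jordan blocks of $A|_{E_0}$, and $O(\vartheta)$, $\vartheta\in\T^\nu$, rotates the $j$-th such block by the angle $\vartheta_j$. It acts orthogonally on each of $q,p,z$, and in the same way on $q$ and $p$. If $n\le1$, it acts only on $z$. We use the norm
\[
|x|=\max(|x_-|,|x_+|,|q|,|p|,|z|).
\]
If $N^2\ne0$, any norm will do.

When $N^2=0$ and $E_0=\R^d$, we put, for $a\in\Z^\nu$ and $\sigma\in\C$,
\[
\Pi_a\phi=\int_{\T^\nu}e^{-ia\cdot\vartheta}\phi\circ O(\vartheta)\,d\vartheta,\qquad\sigma_a=\alpha+ia\cdot\omega,\qquad L_\sigma=p\cdot\nabla_q+\sigma,
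\]
with normalized measure $d\vartheta$. Then $\phi=\sum_a\Pi_a\phi$. For every $m$ and every $O$-invariant set $Y$,
\begin{equation}\label{eq_torus}
\Pi_aL=L\Pi_a=L_{\sigma_a}\Pi_a,\qquad\norm{\Pi_a\phi}_{k,Y}\le C_{k,m}(2+|a|)^{-m}\norm\phi_{k+m,Y}.
\end{equation}
The pair is Diophantine iff, for some $M$, all nonzero $\sigma_a$ satisfy $|\sigma_a|\ge(2+|a|)^{-M}$.

Finally, fix a smooth $\theta:\R\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, and a real $\kappa\in\Schwartz(\R)$ with
\[
\supp\kappa\subseteq[1,\infty),\qquad\int\kappa=1,\qquad\int\tau^j\kappa(\tau)\,d\tau=0\quad(j\ge1).
\]
To obtain $\kappa$, mollify and translate Stieltjes' function $e^{-\tau^{1/4}}\sin\tau^{1/4}$ ($\tau>0$). This gives $0\ne h_0\in\Schwartz(\R)$, supported in $[1,\infty)$, all of whose moments vanish. By the Weierstrass theorem there is a least $j\ge1$ with $\int\tau^{-j}h_0\ne0$, and we normalize $\tau^{-j}h_0$. We also put $h(\tau)=\tau\kappa(\tau)$. All moments of $h$ vanish.

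\section{Nets of distributions and the Euler equation}
The first lemma is a case of \cite[Thm.~3.2]{V}.

\begin{lemma}\label{lem_ub}
Let $T$ be a net in $\test'$ and $r>0$.
\begin{enumerate}
\item If $T$ is moderate, there is $k$ with $\norm{T_\eps}^*_{k,r}\le\eps^{-k}$ for small $\eps$.
\item If $T\sim0$ and $m\in\N$, there is $k$ with $\norm{T_\eps}^*_{k,r}\le\eps^m$ for small $\eps$. In particular, $(T_\eps(\psi_\eps))_\eps$ is negligible for each regular net $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed, absolutely convex sets $\{\phi:|T_\eps(\phi)|\le\eps^{-j}\text{ for all }\eps\le1/j\}$ cover the Fr\'echet space $\test(\overline B_r)$. So one of them is a neighbourhood of $0$, which gives (1). For (2), replace $\eps^{-j}$ by $\eps^{m+1}$.
\end{proof}

Let $\rho\in\Schwartz(\R^d)$ have integral $1$ and vanishing higher moments, let $\chi_0\in\test(B_1)$ equal $1$ near $0$, and put $\rho_\eta(x)=\eta^{-d}\rho(x/\eta)\chi_0(x)$.

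\begin{lemma}\label{lem_reg}
If $T$ is moderate and $\delta>0$, then $(T_\eps*\rho_{\eps^\delta})_\eps$ represents some $f\in\Gen(\R^d)$, and $f\sim T$.
\end{lemma}
\begin{proof}
We have $\norm{\rho_\eta}_k=O(\eta^{-d-k})$. By Taylor's formula, $\norm{\rho_\eta(-\,\cdot)*\phi-\phi}_k=O(\eta^m)$ for all $k,m$ and $\phi\in\test$. Apply Lemma \ref{lem_ub}(1).
\end{proof}
Thus, in the definition of stability, $f$ may be replaced by any moderate net of distributions. The next lemma extends \cite[Thm.~5.3]{V}.

\begin{lemma}\label{lem_euler}
A moderate net $T$ is weakly homogeneous iff $T\circ L\sim0$.
\end{lemma}
\begin{proof}
$\Leftarrow$: by (\ref{eq_cob}).

$\Rightarrow$: let $\phi\in\test$ and $F_\eps(t)=T_\eps(U_t\phi-\phi)$. By Lemma \ref{lem_ub}, there is $M$ with $|F_\eps''|\le\eps^{-M}$ on $[0,1]$ for small $\eps$. Let $m\ge1$. The closed sets $\{t\in[0,1]:|F_\eps(t)|\le\eps^{2m}\text{ for all }\eps\le1/j\}$ cover $[0,1]$, so one of them has an interior point $t_0<1$. Taylor's formula with increment $\eps^m$ gives $F_\eps'(t_0)=O(\eps^{m-M})$. But $F_\eps'(t_0)=T_\eps(U_{t_0}L\phi)$ differs negligibly from $T_\eps(L\phi)$, and $m$ is arbitrary.
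\end{proof}

\begin{lemma}\label{lem_sum}
Let $k_0\in\N$, and let $S^j\sim0$ satisfy $\norm{S^j_\eps}^*_{k_0,j}\le(\eps/2)^j$ for all $j\ge1$ and all $\eps\in(0,1]$. Then $\sum_jS^j_\eps$ converges in $\test'$ for each $\eps$, and the sum is negligible.
\end{lemma}
\begin{proof}
For $\phi\in\test(B_m)$ we have $\sum_{j\ge m}|S^j_\eps(\phi)|\le2\eps^m\norm\phi_{k_0}$. The finitely many other terms are negligible, and $m$ can be taken arbitrarily large.
\end{proof}

\section{Criteria for stability}
Consider the following two conditions on $L$.
\begin{itemize}
\item[(I)] There is $k_0$ such that, for each $R>0$, there are $C$ and a continuous linear map $Q:\test\to\test(B_{R+1})$ with
\[QL\phi=\phi,\qquad\norm{Q\phi}_0\le C\norm\phi_{k_0},\qquad\phi\in\test(B_R).\]
\item[(II)] For all $r,R>0$ and $k\in\N$, there are $C$ and $k'$ with
\[\norm\phi_{k,Y_{2r}}\le C\norm{L\phi}_{k',Y_r},\qquad\phi\in\test(B_R).\]
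\end{itemize}
Condition (I) gives corrections that are negligible. Condition (II) gives corrections that vanish on a given ball, but are small only to a finite order. We combine the two.

\begin{thm}\label{thm_suff}
If (I) and (II) hold, then $(A,\alpha)$ is stable.
\end{thm}
\begin{proof}
Let $j\ge1$, and let $T$ be weakly homogeneous with $T_\eps\circ L=0$ on $B_{3j}$ for all $\eps$. Put $R=3j+3$. We construct $S\sim0$ such that, for all $\eps$,
\begin{equation}\label{eq_step}
(T_\eps-S_\eps)\circ L=0\text{ on }B_R,\qquad\norm{S_\eps}^*_{k_0,j}\le(\eps/2)^j.
\end{equation}
For $\phi\in\test(B_{R+1})$, the value $T_\eps(L\phi)$ is unchanged if $\phi$ is multiplied by a smooth function equal to $0$ on $B_{2j}$ and to $1$ near $Y_{3j}$. So by (II), for each $k$ there are $C,k'$ with
\[
|T_\eps(L\phi)|\le C\norm{T_\eps\circ L}^*_{k,R+1}\norm{L\phi}_{k',Y_j},\qquad\phi\in\test(B_{R+1}).
\]
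By Lemmas \ref{lem_ub} and \ref{lem_euler}, a single $k$ makes $\norm{T_\eps\circ L}^*_{k,R+1}\le\eps^{j+2}$ for all small $\eps$. For each other $\eps$, choose a $k$ that makes this quantity finite. The Hahn--Banach theorem now gives distributions $W_\eps$ with $W_\eps=0$ on $B_j$ and $W_\eps\circ L=T_\eps\circ L$ on $B_{R+1}$ for all $\eps$, and
\[
|W_\eps(\psi)|\le C\eps^{j+2}\norm\psi_{k'}\qquad(\psi\in\test,\ \eps\text{ small}).
\]
Let $w_\eps=W_\eps*\rho_{\eps^\delta}$ with $\delta=1/(d+k'+1)$. Then $w\sim W$ and $\norm{w_\eps}_1=O(\eps^{j+1})$. With $Q$ as in (I), put
\[
S_\eps=W_\eps-w_\eps+w_\eps\circ LQ.
\]
Then $S\sim W\circ LQ=T\circ LQ\sim0$, and $S_\eps\circ L=W_\eps\circ L$ on $B_R$. For $\psi\in\test(B_j)$ we have $W_\eps(\psi)=0$, so partial integration gives
\[
|S_\eps(\psi)|\le C\norm{w_\eps}_1(\norm\psi_0+\norm{Q\psi}_0)\le C'\eps^{j+1}\norm\psi_{k_0}
\]
for small $\eps$. Hence (\ref{eq_step}) holds for small $\eps$. For the remaining $\eps$, redefine $S_\eps=W_\eps$. Then (\ref{eq_step}) holds for all $\eps$.

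Now let $f$ be weakly homogeneous. Start with $T^1=f-f\circ LQ\sim f$, where $Q$ belongs to $R=3$. Define $T^{j+1}=T^j-S^j$ by applying the construction to $T^j$. By Lemma \ref{lem_sum}, $H_\eps=\lim_jT^j_\eps$ exists and $H\sim f$. By (\ref{eq_step}), $H_\eps\circ L=0$.
\end{proof}

\begin{prop}\label{prop_nec}
Let $(A,\alpha)$ be stable.
\begin{enumerate}
\item If $T$ is weakly homogeneous and $\psi$ is a regular net with $\psi_\eps\in L\test$, then $(T_\eps(\psi_\eps))_\eps$ is negligible.
\item There is $r>0$ with the following property. Let $T$ be weakly homogeneous with $T_\eps=0$ on $B_r$ for all $\eps$. Let $\psi$ be a regular net, and let $\widetilde\psi$ be a moderate net in $\test(B_1)$ with $\psi_\eps-\widetilde\psi_\eps\in L\test$. Then $(T_\eps(\psi_\eps))_\eps$ is negligible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $T\sim H$ and $H_\eps\circ L=0$, then $T_\eps(\psi_\eps)=(T_\eps-H_\eps)(\psi_\eps)$. Apply Lemma \ref{lem_ub}(2).

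(2) Otherwise we can choose counterexamples $T^j,\psi^j,\widetilde\psi^j$ for radii $r_j\to\infty$, such that $B_{r_j}$ contains the supports of the nets $\psi^i$, $i<j$. As $(T^j_\eps(\psi^j_\eps))_\eps$ is not negligible, we can inductively choose $M_j$ so large that
\[
\Big|\sum_{i\le j}\eps^{-M_i}T^i_\eps(\psi^j_\eps)\Big|>1+\eps^{-j}\norm{\widetilde\psi^j_\eps}_j
\]
for some arbitrarily small values of $\eps$. The sum $T_\eps=\sum_i\eps^{-M_i}T^i_\eps$ is locally finite. It therefore defines a weakly homogeneous net, and the left side above equals $|T_\eps(\psi^j_\eps)|$. Let $T\sim H$ with $H_\eps\circ L=0$, and take $j$ with $\norm{H_\eps}^*_{j,1}\le\eps^{-j}$ for small $\eps$. By Lemma \ref{lem_ub}(2),
\[
|T_\eps(\psi^j_\eps)|\le1+|H_\eps(\psi^j_\eps)|=1+|H_\eps(\widetilde\psi^j_\eps)|\le1+\eps^{-j}\norm{\widetilde\psi^j_\eps}_j
\]
for small $\eps$, a contradiction.
\end{proof}

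\section{Stable pairs}
\begin{prop}\label{prop_hyp}
Suppose that $E_-$ and $E_+$ are both nonzero and $N^2=0$, or that exactly one of them is nonzero and $N=0$. Then $(A,\alpha)$ is stable for every $\alpha$.
\end{prop}
\begin{proof}
We may assume $E_-\ne0$. We verify (I) and (II).

(I) Choose $v\in E_-$ with $|v|>2R+1$, and put
\[
D\psi(x)=\psi(x)-\int\kappa(\tau)\psi(x+\tau v)\,d\tau.
\]
Taylor's formula and the moment conditions give $\norm{D\psi}_k\le C_j\norm{\partial_v^j\psi}_k$ for every $j$. So by (\ref{eq_decay}), for each $k$ there is $j$, independent of $R$, with
\[
\norm{DU_t\psi}_k\le Ce^{-t}\norm\psi_{k+j}\qquad(t\ge0).
\]
Let $\chi\in\test(B_{R+1})$ equal $1$ on $B_R$. Then $Q\psi=-\chi\int_0^\infty DU_t\psi\,dt$ is continuous, satisfies the required bound, and $QL\phi=\chi D\phi$. For $\phi\in\test(B_R)$ this equals $\phi$, because $|x+\tau v|>R$ for $x\in B_{R+1}$ and $\tau\ge1$.

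(II) Let $\phi\in\test(B_R)$, $\psi=L\phi$ and $x\in Y_{2r}$. For large $j$, (\ref{eq_decay}) shows that $\partial_v^j\phi=-\int_0^\infty\partial_v^jU_t\psi\,dt$, with convergence in the norm $\norm\cdot_k$. Integrating $j$ times along the line $x+\R v$, starting outside $B_R$, we get
\[
\norm\phi_{k,\{x\}}\le C\norm\psi_{k+j,\Gamma(x)},\qquad\Gamma(x)=\{e^{tA}(x+\tau v):t\ge0,\ \tau\in\R\}.
\]
We have $\Gamma(x)\subseteq Y_{2r}$ if $\max(|x_+|,|p|,|z|)\ge2r$, and also if $|q|\ge2r$ and $q\cdot p\ge0$.

If $E_+\ne0$, the same argument with $v\in E_+$ and $t\le0$ covers the remaining points, namely those with $|x_-|\ge2r$ and those with $|q|\ge2r$, $q\cdot p\le0$. If $E_+=0$, then $n=0$, and only the points with $|x_-|\ge2r$ remain. Near them, $\phi=\int_{-t_0}^0U_t\psi\,dt$ for any fixed $t_0>0$ with $re^{ct_0}>R$. Their backward orbits stay in $Y_{2r}$, so the estimate follows.
\end{proof}

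For the rest of this section, $E_0=\R^d$ and $N^2=0$. In particular, $\mu=\alpha$.

\begin{lemma}\label{lem_fourier}
Let $n\ge1$ and $\alpha\in i\R$. Then (I) holds, with $\norm{Q\psi}_k\le C\norm\psi_{k+d+2}$ for $\psi\in\test(B_R)$, where $C$ depends only on $A,k,R$. In particular,
\begin{equation}\label{eq_plane}
\norm u_k\le C_{k,R}\norm{(\eta\partial_\tau+\sigma)u}_{k+4}
\end{equation}
for all $u(\tau,\eta)\in\test((-R,R)^2)$ and all $\sigma\in i\R$.
\end{lemma}
\begin{proof}
Let $\xi=(\xi_q,\xi_p,\xi_z)$ be the dual variable, with its Euclidean norm, and let $\xi_1$ be dual to $q_1$. We have $\widehat{U_t\psi}(\xi)=e^{\alpha t}\widehat\psi(e^{-tA^\top}\xi)$ and
\[
|e^{-tA^\top}\xi|^2=|\xi|^2-2t\,\xi_q\cdot\xi_p+t^2|\xi_q|^2.
\]
For $\xi_q\ne0$, define
\[
\widehat{P\psi}(\xi)=-i\xi_1\int_0^{\pm\infty}\widehat{U_t\psi}(\xi)\,dt,
\]
with the upper sign if $\xi_q\cdot\xi_p\le0$ and the lower sign otherwise. For $m\ge2$,
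\[
|\widehat{P\psi}(\xi)|\le C\norm\psi_m|\xi_q|\int_0^\infty(1+|\xi|+t|\xi_q|)^{-m}\,dt\le C\norm\psi_m(1+|\xi|)^{1-m},
\]
where $C$ depends only on $m$ and a ball containing $\supp\psi$. Hence $P\psi$ is smooth and $\norm{P\psi}_k\le C\norm\psi_{k+d+2}$. Moreover, $PL\phi=\partial_{q_1}\phi$. So we can take $Q\psi=\chi\int_{-R}^{q_1}P\psi\,dq_1$, where $\chi\in\test(B_{R+1})$ equals $1$ on $B_R$. Estimate (\ref{eq_plane}) is the case $d=2$.
\end{proof}

\begin{prop}\label{prop_imag}
Let $\alpha\in i\R$. If $n\ge2$, or if $n=1$ and $(A,\alpha)$ is Diophantine, then $(A,\alpha)$ is stable.
\end{prop}
\begin{proof}
It remains to verify (II). By (\ref{eq_torus}), it suffices to prove (II) for each $L_\sigma$, $\sigma=\sigma_a$, with $k'$ independent of $a$ and $C$ bounded by a polynomial in $|a|$. Below, $C$ and $k'$ denote varying constants of this kind. Let $\phi\in\test(B_R)$ and $\psi=L_\sigma\phi$.

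If $u$ is smooth and vanishes for $|q|\ge R$, then for $p\ne0$ and for either sign,
\[
u(q,p,z)=-\int_0^{\pm\infty}e^{\sigma t}(L_\sigma u)(q+tp,p,z)\,dt.
\]
Differentiate this identity, and then choose the sign so that $\pm q\cdot p\ge0$. On the half-line $\gamma(x)$ of integration, $|q+tp|\ge\max(|q|,|tp|)$. So only $|t|\le R/|p|$ contributes, and
\begin{equation}\label{eq_ray}
\norm u_{k,\{x\}}\le C|p|^{-k-1}\norm{L_\sigma u}_{k,\gamma(x)},\qquad0<|p|\le R.
\end{equation}
Taking $u=\phi$ gives the required estimate where $|p|\ge2r$. We are left with the set
\[
Z=\{\max(|q|,|z|)\ge2r,\ |p|\le R\}.
\]
Let $\phi_j,\psi_j$ be the terms of degree $j$ in the Taylor expansions of $\phi,\psi$ with respect to $p$ at $p=0$. Then $\psi_j=p\cdot\nabla_q\phi_{j-1}+\sigma\phi_j$, where $\phi_{-1}=0$. We claim that for all $j,k$ there are $C,k'$ with
\begin{equation}\label{eq_jets}
\norm{\phi_j}_{k,Z}\le C\norm\psi_{k',Y_r}.
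\end{equation}

First case: $n=1$. If $\sigma\ne0$, use $\phi_j=(\psi_j-p\,\partial_q\phi_{j-1})/\sigma$ recursively, together with the Diophantine condition. If $\sigma=0$, integrate $\partial_q\phi_j=\psi_{j+1}/p$ in the direction of increasing $|q|$.

Second case: $n\ge2$. Fix $(q,z)$ with $\max(|q|,|z|)\ge2r$ and $|q|\le R$. Let $e\in\R^n$ be a unit vector with $|e\cdot q|\le|q|/2$. Since $|q+\tau e|^2\ge\frac34|q|^2$, the plane $\{(q+\tau e,\eta e,z):\tau,\eta\in\R\}$ lies in $Y_r$. Derivatives $\partial^\beta$ in $(q,z)$ commute with $L_\sigma$. We apply (\ref{eq_plane}), with $2R$ in place of $R$, to $u(\tau,\eta)=(\partial^\beta\phi)(q+\tau e,\eta e,z)$ and obtain
\[
j!\,|\partial^\beta\phi_j(q,e,z)|=|\partial_\eta^ju(0,0)|\le C\norm\psi_{|\beta|+j+4,Y_r},
\]
uniformly in $\sigma$. As $n\ge2$, the admissible vectors $e$ include a spherical cap of fixed radius. The coefficients of a homogeneous polynomial of degree $j$ are bounded by a constant times its supremum on any such cap. This proves (\ref{eq_jets}).

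Now let $u=\phi-\sum_{j\le2k}\phi_j$. Then
\[
L_\sigma u=\Big(\psi-\sum_{j\le2k}\psi_j\Big)-p\cdot\nabla_q\phi_{2k}.
\]
Both terms vanish to order $2k+1$ at $p=0$. By Taylor's formula and (\ref{eq_jets}), their derivatives of order at most $k$ are bounded on $Z$ by $C|p|^{k+1}\norm\psi_{k',Y_r}$. Since $\gamma(x)\subseteq Z$ for $x\in Z$, (\ref{eq_ray}) and continuity at $p=0$ give $\norm u_{k,Z}\le C\norm\psi_{k',Y_r}$. Together with (\ref{eq_jets}), this proves (II).
\end{proof}

If $\re\alpha\ne0$, we construct the corrections directly.

\begin{prop}\label{prop_real}
If $n\ge1$ and $\re\alpha\ne0$, then $(A,\alpha)$ is stable.
\end{prop}
\begin{proof}
We may assume $\re\alpha=-b<0$. Let $Q_\pm\psi=-\int_0^{\pm\infty}U_t\psi\,dt$ for $\psi\in\test$. As $e^{tA}$ grows linearly, $Q_+\psi$ is smooth on $\R^d$. The function $Q_-\psi$ is smooth where $p\ne0$. For $0<\eta\le1$, put
\[
\theta_\eta(x)=\theta\Big(\frac{|p|}\eta-1\Big)\,\theta\Big(-\frac{q\cdot p}{|p|}\Big),\qquad Q^\eta=(1-\theta_\eta)Q_++\theta_\eta Q_-.
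\]
Then $Q^\eta:\test\to C^\infty(\R^d)$ is continuous and $Q^\eta L\phi=\phi$. If $\psi\in\test(B_R)$, only $|t|\le2R/\eta$ contributes to $\theta_\eta Q_-\psi$ on $B_R$. Hence
\begin{equation}\label{eq_growth}
\norm{Q^\eta\psi}_{k,B_R}\le C_{k,R}\,e^{(2bR+1)/\eta}\norm\psi_k,\qquad\psi\in\test(B_R).
\end{equation}
We also have
\begin{equation}\label{eq_small}
\norm{Q^\eta\psi}_{0,Y_{j+1}}\le b^{-1}e^{-b/(2\eta)}\norm\psi_0,\qquad\psi\in\test(B_j).
\end{equation}
Indeed, $|p|$ and $|z|$ are constant on orbits, so only points with $|q|\ge j+1$ matter. If $\theta_\eta(x)\ne0$, then $q\cdot p<0$, and the backward orbit misses $B_j$. If $\theta_\eta(x)\ne1$, then $q\cdot p>-|p|$ or $|p|<2\eta$. In the first case $|q+tp|^2\ge|q|^2-1$ for $t\ge0$, so the forward orbit misses $B_j$. In the second case it cannot reach $B_j$ before time $1/(2\eta)$.

Let $f\in\Gen(\R^d)$ be weakly homogeneous and put $g_\eps=\alpha f_\eps-Ax\cdot\nabla f_\eps$. Then $g=f\circ L\sim0$. Take a partition of unity $(\zeta_j)_{j\ge0}$ in $\test$ with $\zeta_j=0$ on $B_{j+1}$ for $j\ge1$. Let $\eta(j,\eps)$ be the largest $\eta\in(0,1]$ with
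\[
b^{-1}e^{-b/(2\eta)}\norm{\zeta_jg_\eps}_{L^1}\le(\eps/2)^j,
\]
and put $S^j_\eps(\psi)=\int g_\eps\zeta_jQ^{\eta(j,\eps)}\psi$. For fixed $j$, we have $1/\eta(j,\eps)=O(\ln(1/\eps))$. So the net $(\zeta_jQ^{\eta(j,\eps)}\psi)_\eps$ is regular by (\ref{eq_growth}), and $S^j\sim0$ by Lemma \ref{lem_ub}(2). By (\ref{eq_small}) and Lemma \ref{lem_sum}, $H=f-\sum_{j\ge0}S^j$ exists and $H\sim f$. Finally, $H_\eps(L\phi)=\int g_\eps\phi-\sum_j\int g_\eps\zeta_j\phi=0$.
\end{proof}

\begin{prop}\label{prop_rot}
If $n=0$ and $(A,\alpha)$ is Diophantine, then $(A,\alpha)$ is stable.
\end{prop}
\begin{proof}
By (\ref{eq_torus}), $\Pi=\sum_{\sigma_a=0}\Pi_a$ and $Q=\sum_{\sigma_a\ne0}\sigma_a^{-1}\Pi_a$ are continuous on $\test$. They satisfy $\Pi L=0$ and $\Pi+LQ=\mathrm{id}$. For weakly homogeneous $f$, take $H=f\circ\Pi$.
\end{proof}

\section{Unstable pairs}
Three families of examples show that none of the hypotheses above can be relaxed. The first uses orbits that return after arbitrarily long excursions.

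\begin{example}\label{ex_long}
If $N^2\ne0$, then $(A,\alpha)$ is not stable.
\end{example}
\begin{proof}
Choose $w\in E_0$ with $N^2w\ne0=N^3w$, and let $x_j=Nw-\frac2jw$. Then
\[
e^{tN}x_j=-\frac2j\,w+\Big(1-\frac{2t}j\Big)Nw+\Big(t-\frac{t^2}j\Big)N^2w.
\]
On $E_0$, the group $e^{t(A-N)}$ is bounded and commutes with $N$. Hence the sequences $x_j$ and $e^{jA}x_j$ are bounded, while $|e^{jA/2}x_j|\to\infty$. Each map $t\mapsto e^{tA}x_j$ is proper, and therefore injective. Define a measure by
\[
T^j(\phi)=\int_{-\infty}^{j/2}U_t\phi(x_j)\,dt.
\]
For fixed $\phi$ and large $j$, we have $T^j(L\phi)=U_{j/2}\phi(x_j)=0$.

The support of $T^j$ contains $x_j$ but not $e^{jA}x_j$. So we can choose $\phi_j\in\test$ with $T^j(\phi_j)=1$, supported so close to $x_j$ that $T^j(U_{-j}\phi_j)=0$ and that all $\psi_j=\phi_j-U_{-j}\phi_j$ are supported in one ball. Then $\psi_j\in L\test$ and $T^j(\psi_j)=1$. Let $j=j(\eps)\to\infty$ so slowly that $\norm{T^j}^*_{0,j}+\norm{\psi_j}_j\le1/\eps$ for small $\eps$. Then $(T^{j(\eps)})_\eps$ is weakly homogeneous by Lemma \ref{lem_euler}, and $(\psi_{j(\eps)})_\eps$ is regular. Apply Proposition \ref{prop_nec}(1).
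\end{proof}

\begin{example}\label{ex_side}
If $N^2=0\ne N$ and exactly one of $E_-,E_+$ is nonzero, then $(A,\alpha)$ is not stable.
\end{example}
\begin{proof}
We may assume $E_+=0$. Given $r>0$, we show that the property in Proposition \ref{prop_nec}(2) fails. All nets are defined for small $\eps$ and are $0$ otherwise. Let $\ell=\ln(1/\eps)$, and choose unit vectors $v\in E_-$ and $e\in\R^n$. Let $y_\eps\in E_0$ have coordinates $(q,p,z)=((r+1)e,-e/\ell,0)$, and put
\[
T_\eps(\phi)=\int h(\tau)\int_{-\infty}^{\ell}U_t\phi(y_\eps+\tau v)\,dt\,d\tau.
\]
Since $\tau\ge1$, only $t\ge-t_R$ contributes for $\phi\in\test(B_R)$, with $t_R$ independent of $\eps$. So $T$ is moderate. For $t\le\ell$, the $q$-component of $e^{tA}y_\eps$ has length $r+1-t/\ell\ge r$, so $T_\eps=0$ on $B_r$. By the moment conditions and (\ref{eq_decay}),
\[
|T_\eps(L\phi)|=\Big|\int h(\tau)U_\ell\phi(y_\eps+\tau v)\,d\tau\Big|\le C_j\norm{\partial_v^jU_\ell\phi}_0=O(\eps^{cj-|\mu|})
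\]
for every $j$. Thus $T$ is weakly homogeneous.

Choose $\tau_0$ with $h(\tau_0)>0$, and $0\le\chi\in\test(B_1)$ equal to $1$ near $0$. The net
\[\psi_\eps(x)=\chi\big(\ell^2(x-y_\eps-\tau_0v)\big)\]
is regular. Suppose that $t\le\ell$ and $e^{tA}(y_\eps+\tau v)\in\supp\psi_\eps$. The $q$-component shows that $|t|\le1/\ell$, and then the $E_-$-component shows that $\tau-\tau_0=O(1/\ell)$. So for small $\eps$, the integrand in $T_\eps(\psi_\eps)$ has nonnegative real part. This real part is at least $h(\tau_0)/2$ when $|t|,|\tau-\tau_0|\le c_1\ell^{-2}$, for some fixed $c_1>0$. Hence $|T_\eps(\psi_\eps)|\ge c_2\ell^{-4}$ with $c_2>0$, and this net is not negligible.

Finally, $\widetilde\psi_\eps=U_{-(r+1)\ell}\psi_\eps$ has moderate derivatives, and $\psi_\eps-\widetilde\psi_\eps\in L\test$ by (\ref{eq_cob}). On its support $e^{(r+1)\ell A}\supp\psi_\eps$, the components $q,p,z$ are $O(1/\ell)$ and $x_-$ is $O(\eps^{c})$. So $\widetilde\psi_\eps\in\test(B_1)$ for small $\eps$.
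\end{proof}

\begin{example}\label{ex_liou}
If $E_0=\R^d$, $n\le1$ and $(A,\alpha)$ is not Diophantine, then $(A,\alpha)$ is not stable.
\end{example}
\begin{proof}
Note that $N^2=0$. There are $a_j\in\Z^\nu$ with $0<|\sigma_{a_j}|<(2+|a_j|)^{-j^2}$. In particular, $\alpha\in i\R$. The torus acts only on $z$. Choose $z_0$ with $|z_0|<1$ and with a nonzero component in each plane of rotation. Let $\vartheta(z)\in\T^\nu$ denote the polar angles in these planes, measured from $z_0$. Multiplying $e^{ia_j\cdot\vartheta(z)}$ by a fixed invariant cut-off function, we obtain test functions $\zeta_j$, supported in $|z|<1$, with
\[
\zeta_j(z_0)=1,\qquad\Pi_{a_j}\zeta_j=\zeta_j,\qquad\norm{\zeta_j}_k\le C_k(2+|a_j|)^k.
\]
The nets below are defined at $\eps=\eps_j$, along a subsequence on which $\eps_j$ strictly decreases, and are $0$ otherwise.

First case: $n=0$. Let $\eps_j=(2+|a_j|)^{-j}$ and $T_{\eps_j}(\phi)=\Pi_{a_j}\phi(z_0)$. Then $T$ is moderate and $|T_{\eps_j}(L\phi)|\le\eps_j^j\norm\phi_0$, so $T$ is weakly homogeneous. The net $\psi_{\eps_j}=\zeta_j=L(\zeta_j/\sigma_{a_j})$ is regular, and $T_{\eps_j}(\psi_{\eps_j})=1$. Apply Proposition \ref{prop_nec}(1).

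Second case: $n=1$. Write $\sigma=\sigma_{a_j}=is$ and let $\eps_j=|s|$. Given $r>0$, let $h_r(q)=h(q-r)$. As all moments of $h_r$ vanish, $\widehat{h_r}$ is flat at $0$, and $h_r$ has primitives $h_r^{(-m)}\in\Schwartz(\R)$ of all orders, supported in $[r+1,\infty)$. For $\varphi\in\test(\R^2)$, put
\[
V_j(\varphi)=\frac1{2\pi}\iint\widehat{h_r}(\xi)\,e^{iq\xi}\varphi(q,s/\xi)\,dq\,d\xi.
\]
Partial integration in $q$ gives $V_j\circ L_\sigma=0$. Taylor's formula in $p$ gives, for every $M$ and for $\varphi$ supported in a fixed ball,
\begin{equation}\label{eq_exp}
V_j(\varphi)=\sum_{m<M}\frac{\sigma^m}{m!}\int h_r^{(-m)}(q)\,\partial_p^m\varphi(q,0)\,dq+O(\eps_j^M\norm\varphi_M).
\end{equation}
Define a moderate net, vanishing on $B_r$, by
\[
T_{\eps_j}(\phi)=V_j\big(\theta(q-r)\,\Pi_{a_j}\phi(q,p,z_0)\big).
\]
Omitting the factor $\theta(q-r)$ makes it exactly homogeneous, and by (\ref{eq_exp}) this changes it only negligibly. So $T$ is weakly homogeneous.

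Choose $u\in\test(\R)$ with $\int h_ru=1$, and $\chi\in\test((-1,1))$ with $\chi(0)=\int\chi=1$. Put
\[
\varphi(q,p)=u(q)\chi(p),\qquad\varphi_j(q,p)=\chi(q)\chi(p)\,e^{-isq/p}\,\widehat u(-s/p).
\]
The function $(q,y)\mapsto\chi(q)e^{-iq/y}\widehat u(-1/y)$, extended by $0$ at $y=0$, is smooth with bounded derivatives. Hence $\varphi_j\in\test((-1,1)^2)$ and $\norm{\varphi_j}_k=O(\eps_j^{-k})$. By construction, $\int e^{isq/p}(\varphi-\varphi_j)\,dq=0$ for $p\ne0$. Therefore
\[
\Phi_j(q,p)=\frac1p\int_{-\infty}^qe^{is(q'-q)/p}(\varphi-\varphi_j)(q',p)\,dq'
\]
has bounded support and satisfies $L_\sigma\Phi_j=\varphi-\varphi_j$. It extends smoothly across $p=0$. Indeed, since $s\ne0$, $M$ partial integrations write it as a smooth function plus a remainder whose derivatives of order $k$ are $O(|p|^{M-1-2k})$.

Now $\psi_{\eps_j}=\varphi\otimes\zeta_j$ is regular, $\widetilde\psi_{\eps_j}=\varphi_j\otimes\zeta_j$ is a moderate net in $\test(B_1)$, and their difference is $L(\Phi_j\otimes\zeta_j)$. By (\ref{eq_exp}), $T_{\eps_j}(\psi_{\eps_j})=1+O(\eps_j)$. As $r$ is arbitrary, Proposition \ref{prop_nec}(2) shows that the pair is not stable.
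\end{proof}

\section{Weak homogeneity in $\Gen(\R^d)$}
\begin{thm}\label{thm_main}
Let $A$ be a real $d\times d$ matrix and $\alpha\in\C$. The following are equivalent:
\begin{enumerate}
\item Every weakly $(A,\alpha)$-homogeneous $f\in\Gen(\R^d)$ is weakly equal to a net of $(A,\alpha)$-homogeneous distributions on $\R^d$.
\item One of the following holds:
\begin{itemize}
\item[(a)] $E_-\ne0$, $E_+\ne0$ and $N^2=0$;
\item[(b)] exactly one of $E_-,E_+$ is nonzero, and $N=0$;
\item[(c)] $E_-=E_+=0$, $N^2=0$, and either $\rank N\ge2$ or $(A,\alpha)$ is Diophantine.
\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
$(2)\Rightarrow(1)$: Proposition \ref{prop_hyp} covers (a) and (b). Propositions \ref{prop_imag}, \ref{prop_real} and \ref{prop_rot} cover (c).

$(1)\Rightarrow(2)$: if (2) fails, the pair belongs to one of Examples \ref{ex_long}, \ref{ex_side} and \ref{ex_liou}.
\end{proof}

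For the usual dilations, $A=I$, case (b) applies, and the result can be made explicit. Let $t_+^\gamma\in\test'(\R)$, $\gamma\in\C$, be as in \cite[\S3.2]{Hormander}; it is a finite part if $\gamma$ is a negative integer. Put
\[
\mathcal R\phi(\omega)=\langle t_+^{\alpha+d-1},\phi(t\omega)\rangle\quad(\omega\in S^{d-1}),\qquad I_\alpha=\{\beta\in\N^d:|\beta|=-\alpha-d\}.
\]
The set $I_\alpha$ is empty unless $\alpha\in\{-d,-d-1,\dots\}$. By \cite[Thms.~3.2.3, 3.2.4]{Hormander}, the homogeneous distributions of degree $\alpha$ on $\R^d$ are exactly the functionals
\begin{equation}\label{eq_classical}
\phi\mapsto\langle b,\mathcal R\phi\rangle+\sum_{\beta\in I_\alpha}c_\beta\,\partial^\beta\phi(0),
\end{equation}
where $c_\beta\in\C$, $b\in\test'(S^{d-1})$, and $\langle b,\omega^\beta\rangle=0$ for all $\beta\in I_\alpha$.

As in \cite[\S6]{V}, fix $u_0\in\test(\R^+)$ with $\int u_0=1$. We call $\int_0^\infty f(t\omega)t^{-\alpha}u_0(t)\,dt\in\Gen(S^{d-1})$ the \emph{radial mean} of $f$.

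\begin{thm}\label{thm_iso}
Let $d\ge1$ and $\alpha\in\C$. Then $f\in\Gen(\R^d)$ is weakly homogeneous of degree $\alpha$ iff there are $c_\beta\in\widetilde\C$ and $g\in\Gen(S^{d-1})$, with $\int_{S^{d-1}}g(\omega)\omega^\beta\,d\omega=0$ for all $\beta\in I_\alpha$, such that
\begin{equation}\label{eq_formula}
\int_{\R^d}f\phi=\int_{S^{d-1}}g\,\mathcal R\phi+\sum_{\beta\in I_\alpha}c_\beta\,\partial^\beta\phi(0),\qquad\forall\phi\in\test(\R^d).
\end{equation}
One can take for $g$ the radial mean of $f$. The $c_\beta$ are unique, $g$ is unique up to weak equality, and all such data $(g,c_\beta)$ occur.
\end{thm}
\begin{proof}
For $v\in C^\infty(S^{d-1})$, put $\mathcal Ev(t\omega)=t^{1-\alpha-d}u_0(t)v(\omega)$. Then $\mathcal Ev\in\test(\R^d\setminus\{0\})$ and $\mathcal R\mathcal Ev=v$.

Let $f$ be weakly homogeneous, with radial mean $g$. By Theorem \ref{thm_main}, $f\sim H$, where $H_\eps$ has the form (\ref{eq_classical}) with data $b_\eps,c_{\beta,\eps}$. Modulo negligible nets,
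\[
\langle b_\eps,v\rangle=H_\eps(\mathcal Ev)=\int_{\R^d}f_\eps\,\mathcal Ev=\int_{S^{d-1}}g_\eps v.
\]
Taking $v=\omega^\beta$ gives the orthogonality conditions. Testing $H$ on a function equal to $x^\beta$ near $0$ shows that $(c_{\beta,\eps})_\eps$ is moderate. Taking $v=\mathcal R\phi$ gives (\ref{eq_formula}). Uniqueness follows by testing (\ref{eq_formula}) first on the functions $\mathcal Ev$ and then on functions equal to $x^\beta$ near $0$.

Conversely, let $g$ and $c_\beta$ be given. Subtract from $g_\eps$ its orthogonal projection onto the span of the $\omega^\beta$, $\beta\in I_\alpha$. This projection is negligible by hypothesis. The right side of (\ref{eq_formula}) is then represented by a moderate net of homogeneous distributions. So any $f$ satisfying (\ref{eq_formula}) is weakly homogeneous, and such an $f$ exists by Lemma \ref{lem_reg}.
\end{proof}

\begin{cor}
Let $f\in\Gen(\R^d\setminus\{0\})$ be weakly homogeneous of degree $\alpha\in\C$, with radial mean $g$. Then $f$ is weakly equal to the restriction of a weakly homogeneous element of $\Gen(\R^d)$ of degree $\alpha$ iff $\int_{S^{d-1}}g(\omega)\omega^\beta\,d\omega=0$ for all $\beta\in I_\alpha$. The extension is unique up to weak equality and $\widetilde\C$-linear combinations of the $\partial^\beta\delta$, $\beta\in I_\alpha$.
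\end{cor}
\begin{proof}
In polar coordinates, $L=t^{1-\mu}\partial_t\,t^\mu$ with $\mu=\alpha+d$. For $\phi\in\test(\R^d\setminus\{0\})$ we have $\mathcal R(\phi-\mathcal E\mathcal R\phi)=0$, and hence $\phi-\mathcal E\mathcal R\phi\in L\test(\R^d\setminus\{0\})$. Lemma \ref{lem_euler} holds on $\R^d\setminus\{0\}$ with the same proof. So $\int f\phi=\int_{S^{d-1}}g\,\mathcal R\phi$, which for real $\alpha$ is \cite[Thm.~6.4]{V}. Now apply Theorem \ref{thm_iso}.
\end{proof}

\end{document}
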